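\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bt}{\mathbf t}
\newcommand{\bb}{\mathbf b}
\newcommand{\hx}{\hat{\mathbf x}}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\CM}{\mathcal M}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CA}{\mathcal A}
\newcommand{\CG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sm}{\mathsf m}
\newcommand{\sn}{\mathsf n}
\newcommand{\SY}{\mathsf Y}
\newcommand{\SL}{\mathsf L}
\newcommand{\SW}{\mathsf W}
\newcommand{\SC}{\mathsf C}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\iop}{\mathsf{Int}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
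\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Density matrices of an arbitrary bound state]{Eigenvalue estimates and asymptotics for the one-particle density matrices of an arbitrary Coulombic bound state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be an eigenfunction of an atom or a molecule with $N\ge2$ electrons, and let $\gamma$ and $\tau$ be its one-particle density matrix and kinetic energy density matrix. We prove that
$\lambda_k(\gamma)\le Ck^{-(8+2\ell)/3}\|\psi\|^2$ and $\lambda_k(\tau)\le Ck^{-(6+2\ell)/3}\|\psi\|^2$,
where $\ell\ge0$ is the order of vanishing of $\psi$ at the electron coalescence points. Both exponents are exact for every eigenfunction: we find the asymptotics, and their coefficients are finite and strictly positive. Earlier results concern $\ell=0,1$ and assume that $\psi$ decays sufficiently fast. We assume no decay, and the eigenvalue may be an arbitrary threshold.

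The main ingredient is a decay theorem valid at all thresholds. If $N\ne Z+1$, where $Z$ is the total nuclear charge, then every eigenfunction decays faster than any power. If $N=Z+1$, it does so with respect to the distance of the second farthest electron.
\end{abstract}

\maketitle

\section{Introduction}

We study bound states of $N\ge2$ electrons in the field of fixed nuclei with positions $\sn_1,\dots,\sn_M\in\R^3$ and charges $Z_1,\dots,Z_M>0$. The Hamiltonian
\begin{equation}\label{eq:H}
\CH_N=-\Delta+V,\quad V(\bx)=\sum_{j=1}^NV_0(x_j)+\sum_{j<l}\frac1{|x_j-x_l|},\quad V_0(x)=-\sum_{i=1}^M\frac{Z_i}{|x-\sn_i|},
\end{equation}
where $\bx=(x_1,\dots,x_N)$, is self-adjoint in $\SL^2(\R^{3N})$ on the Sobolev space $\SW^{2,2}(\R^{3N})$. The total charge $Z=\sum Z_i$ need not be an integer, and no permutation symmetry is imposed. Let
\begin{equation}\label{eq:eigen}
\psi\in\SW^{2,2}(\R^{3N}),\qquad \CH_N\psi=E\psi.
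\end{equation}
Write $\bx=(\hx,x)$ with $x=x_N$. The \emph{one-particle density matrix} and the \emph{kinetic energy density matrix} of $\psi$ are
\[
\gamma(x,y)=\int\overline{\psi(\hx,x)}\,\psi(\hx,y)\,d\hx,\qquad
\tau(x,y)=\int\overline{\nabla_x\psi(\hx,x)}\cdot\nabla_y\psi(\hx,y)\,d\hx.
\]
They are the kernels of non-negative trace class operators on $\SL^2(\R^3)$, whose eigenvalues, in non-increasing order, we denote by $\lambda_k(\gamma)$ and $\lambda_k(\tau)$.

The rate $\lambda_k(\gamma)\sim k^{-8/3}$ was found for two electrons by J.~Cioslowski and F.~Pratnicki \cite{CP}. For all $N$ and exponentially decaying $\psi$, A.~V.~Sobolev \cite{S1,S2,S3} proved that $k^{8/3}\lambda_k(\gamma)$ and $k^2\lambda_k(\tau)$ have finite limits. In \cite{S4} he obtained the bounds
\begin{equation}\label{eq:old}
\lambda_k(\gamma)\le Ck^{-8/3}\,[\varrho]_{3/8},\quad \lambda_k(\tau)\le Ck^{-2}\,[\varrho]_{1/2},\qquad
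[\varrho]_q=\Big(\sum_{n\in\mathbb Z^3}\|\varrho\|_{\SL^1(\CC_n)}^q\Big)^{1/q}.
\end{equation}
Here $\varrho(x)=\gamma(x,x)$, $\CC_n$ is the unit cube centred at $n$, and $C$ may depend on $E$ but not on $\psi$. For $\psi$ vanishing at $x=x_j$, $j\le N-1$, he improved the right-hand sides to $Ck^{-10/3}[\varrho]_{3/10}$ and $Ck^{-8/3}[\varrho]_{3/8}$. Assuming that these lattice quasi-norms are finite, S.~Fournais and Sobolev \cite{FSob} recently established the matching asymptotics, with explicit coefficients, for general and for totally antisymmetric $\psi$.

These results leave two questions open. First, are the decay assumptions needed? They are satisfied if $E$ is not a threshold \cite{FH2}. At thresholds, the decay results for \eqref{eq:H} in the literature concern the bottom of the essential spectrum, see e.g.\ \cite{HJL}, and two-cluster thresholds \cite{SW}. For $N=Z+1$ an escaping electron feels no Coulomb tail, and one expects only power-like decay, which may be too slow for \eqref{eq:old} to be of use. Second, what is the true order of the eigenvalues when the asymptotic coefficients vanish? We answer both questions.

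Let $\delta(\hx)$ be the minimum of $1$ and of all the distances $|x_j-\sn_i|$ and $|x_j-x_l|$ with $j,l\le N-1$, $j\ne l$. Put $\CG=\{\hx:\delta(\hx)>0\}$. For an integer $\ell\ge0$ consider the condition
\begin{equation}\label{eq:van}
\psi(\hx,x)=O(|x-x_j|^\ell)\ \text{ as }x\to x_j,\quad\text{for each }\hx\in\CG\text{ and each }j\le N-1.
\end{equation}
No uniformity in $\hx$ is required. Since $\psi$ is Lipschitz \cite{Kato}, this always holds with $\ell=0$, and for $\ell=1$ it is the vanishing condition of \cite{S4}.

\begin{thm}\label{thm:main}
If $\psi$ satisfies \eqref{eq:eigen} and \eqref{eq:van}, then for all $k\ge1$
\[
\lambda_k(\gamma)\le Ck^{-\frac{8+2\ell}3}\,\|\psi\|_{\SL^2}^2,\qquad
\lambda_k(\tau)\le Ck^{-\frac{6+2\ell}3}\,\|\psi\|_{\SL^2}^2.
\]
The constant $C$ depends only on $N$, $E$, $\ell$ and the nuclei.
\end{thm}

As $\|\psi\|^2=[\varrho]_1\le[\varrho]_q$ for $q\le1$, the cases $\ell=0,1$ contain both main theorems of \cite{S4}.

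We shall see that under \eqref{eq:van} the limit
\[
Y_j(\hx,y)=\lim_{t\downarrow0}t^{-\ell}\psi(\hx,x_j+ty),\qquad\hx\in\CG,
\]
exists and is a homogeneous harmonic polynomial of degree $\ell$ in $y$. Define
\begin{gather}
\mathsf H(x,\zeta)=\big(2^{\ell+1}\pi\,\ell!\big)^2\sum_{j=1}^{N-1}\int|Y_j(\hx,\zeta)|^2\Big|_{x_j=x}\prod_{l\ne j,N}dx_l,\label{eq:Hdef}\\
A_m=\frac1{24\pi^3}\int_{\R^3}\int_{\mathbb S^2}\mathsf H(x,\zeta)^{3/m}\,d\zeta\,dx.\label{eq:A}
\end{gather}
For $N=2$ there is no integration in \eqref{eq:Hdef}.

\begin{thm}\label{thm:asymp}
Let $\psi\ne0$ satisfy \eqref{eq:eigen}. Then there is a largest $\ell$ for which \eqref{eq:van} holds. For this $\ell$ the numbers $A_{8+2\ell}$ and $A_{6+2\ell}$ are finite and strictly positive, and
\[
\lim_{k\to\infty}k\,\lambda_k(\gamma)^{\frac3{8+2\ell}}=A_{8+2\ell},\qquad
\lim_{k\to\infty}k\,\lambda_k(\tau)^{\frac3{6+2\ell}}=A_{6+2\ell}.
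\]
\end{thm}

Both theorems depend on the following result, which holds at every eigenvalue. Denote by $\hx_j$ the vector $\bx$ with $x_j$ removed. Note that $\min_j|\hx_j|$ is comparable to the second largest of the numbers $|x_1|,\dots,|x_N|$.

\begin{thm}\label{thm:decay}
For every $s>0$ there is a constant $C_s$ such that all solutions of \eqref{eq:eigen} satisfy
\begin{align*}
\big\||\bx|^s\psi\big\|&\le C_s\|\psi\|\quad\text{if }N\ne Z+1,\\
\big\|\min\nolimits_j|\hx_j|^s\,\psi\big\|&\le C_s\|\psi\|\quad\text{if }N=Z+1.
\end{align*}
\end{thm}

\begin{rem}
\begin{enumerate}
\item The full density matrices are obtained by letting each electron in turn play the role of $x$ and summing. The proofs apply to these sums componentwise: one takes the least of the orders $\ell$ and adds the corresponding functions $\mathsf H$. For $\ell=0,1$ this recovers the coefficients of \cite{FSob}.
\item Symmetry can force $\ell\ge2$. Let $N=2$, and let $\psi$ be symmetric in $x_1,x_2$ and odd under reflection in every plane containing a fixed axis, as for the unnatural parity singlet states ${}^1P^e$ of helium, cf.\ \cite{KM}. Then $\psi(x,x)=0$, and the exchange symmetry excludes a leading term linear in $x_1-x_2$. Hence $\lambda_k(\gamma)=O(k^{-4})$ and $\lambda_k(\tau)=O(k^{-10/3})$.
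\item The constants in Theorems \ref{thm:main} and \ref{thm:decay} come partly from compactness arguments. No uniformity in $E$ is claimed.
\end{enumerate}
\end{rem}

As in \cite{S1,S2,S3,S4}, we use the identities
\begin{equation}\label{eq:factor}
\lambda_k(\gamma)=s_k(\Psi_0)^2,\quad\lambda_k(\tau)=s_k(\Psi_1)^2,\qquad(\Psi_if)(\hx)=\int\nabla_x^i\psi(\hx,x)f(x)\,dx,
\end{equation}
where $s_k$ denotes singular values. For bounded $x$ we apply the estimate of \cite{S4} for integral operators. This requires bounds showing that the singularity of $\psi$ at $x=x_j$ has order $\ell+1$. We do not describe $\psi$ near multiple collisions. Instead we let the bounds grow there like $\delta(\hx)^{-5/4}$, which is locally square integrable.

Most of the work concerns large $x$. For Theorem \ref{thm:decay} we use commutators with weights, following R.~Froese and I.~Herbst \cite{FH2}. At a threshold the Mourre constant vanishes, and positivity has to be found at the order $|\bx|^{-2}$. For one particle, positivity at zero energy due to a slowly decaying potential was exploited in \cite{FSk}. We obtain it by induction on the number of electrons. The mechanism is that a distant electron cannot stay at rest, since the Coulomb force on it is non-zero almost everywhere. This fails only for a single electron outside a neutral core. In that case we subtract from $\psi$ the part in which this electron is slow, and show that the rest decays rapidly. The subtracted part is well approximated by kernels of small rank.

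Section \ref{sect:reg} contains the pointwise bounds. The commutator estimates are derived in Sect.~\ref{sect:comm}, and Theorem \ref{thm:decay} is proved in Sect.~\ref{sect:decay}. After some facts on integral operators in Sect.~\ref{sect:int}, we prove Theorems \ref{thm:main} and \ref{thm:asymp} in Sect.~\ref{sect:proof}.

We use the following conventions.

\emph{Functions and operators.} The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $\SL^2$, $B(\bx,r)$ is an open ball, $\1_\Omega$ is an indicator, $\langle\bx\rangle=(1+|\bx|^2)^{1/2}$, $\nabla_j=\nabla_{x_j}$, and $\iop(T)$ is the operator with kernel $T$. We fix a smooth function $\theta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\emph{Bounds.} $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. Constants may depend on $N,E,\ell$, the nuclei, and fixed exponents and orders of derivatives, but not on $\psi$. A quantity is $O(\rho^{-\infty})$ if it is $O(\rho^{-n})$ for every $n$.

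\section{Regularity of $\psi$}\label{sect:reg}

\subsection{Bounds}
Let $d_0(x)=\min_i\{1,|x-\sn_i|\}$ and $d_1(\bx)=\min_{j\le N-1}\{1,|x-x_j|\}$.

\begin{thm}\label{thm:reg}
Assume \eqref{eq:van}. If $\hx\in\CG$ and $d_0d_1>0$, then for every multi-index $m$
\[
|\p_x^m\psi(\bx)|\lesssim\delta(\hx)^{-5/4}\big(d_0^{-|m|}+d_1^{\ell+1-|m|}\big)\|\psi\|_{\SL^2(B(\bx,3))}.
\]
\end{thm}

Put $\sm(\bx,r)=r^{-3N/2}\|\psi\|_{\SL^2(B(\bx,r))}$. We start with an interior estimate of the type used in \cite{FS}:
\begin{equation}\label{eq:int}
|\p_x^m\psi(\bx)|\lesssim r^{-|m|}\,\sm(\bx,r),\qquad0<r\le\min\{d_0,d_1\}.
\end{equation}
Indeed, $u(\bz)=\psi(\bx+r\bz)$ solves a Schr\"odinger equation in $B(0,1/2)$. Its potential is the sum of a function with uniformly bounded derivatives and of Coulomb terms independent of $z_N$. The sum of these terms equals $\Delta F$, where $F$ is a linear combination of the corresponding distances and a constant, $F(0)=0$ and $|\nabla F|\lesssim1$. The coefficients of the equation for $e^{-F}u$ are bounded together with all their $z_N$-derivatives. Interior $\SL^p$-estimates and difference quotients in $z_N$ give \eqref{eq:int}. For $m=0$ one may include all Coulomb terms in $\Delta F$, so in this case \eqref{eq:int} holds for all $r\le1$.

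\subsection{Pair coalescence points}
In the next two lemmata $\bx_0$ is a point with $\hx_0\in\CG$ whose last component equals its $j$th component. The first lemma is a uniform, finitely smooth version of the structure theorem of \cite{FHOS}, and we use the same change of variables. For the leading terms see also \cite{HOS}.

\begin{lem}\label{lem:pair}
Let $r=\delta(\hx_0)$, $u(\bz)=\psi(\bx_0+r\bz)$ and $y=z_N-z_j$. For every $n$ we have on $B(0,1/10)$
\[
u=u_1+|y|u_2,\qquad\|u_1\|_{\SC^n}+\|u_2\|_{\SC^n}\lesssim\sm(\bx_0,r).
\]
If \eqref{eq:van} holds and $n\ge\ell+4$, then
\[
u_1=Y+O(|y|^{\ell+1}),\qquad u_2=\frac r{4\ell+4}\,Y+O(|y|^{\ell+1}),
\]
where $Y$ is a homogeneous harmonic polynomial of degree $\ell$ in $y$, depending smoothly on the other variables.
\end{lem}

\begin{proof}
Let $\bt$ be orthonormal coordinates on $\{y=0\}$. In $B(0,1/2)$ we have
\begin{equation}\label{eq:pair}
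2\Delta_yu=(r|y|^{-1}+W-\Delta_\bt)u,
\end{equation}
where each derivative of $W$ is uniformly bounded. All bounds below are interior bounds by a multiple of $\sm(\bx_0,r)$. Difference quotients, Hardy's inequality and elliptic estimates bound every $\p_\bt^\beta u$ in $\SW^{2,2}$. By the Sobolev embeddings in $\bt$ and in $y\in\R^3$, these functions are bounded in $\SL^\infty$.

The Kustaanheimo--Stiefel map $\mathsf K(w)=(|w_1|^2-|w_2|^2,2w_1\overline{w_2})$ from $\mathbb C^2$ to $\R^3$ satisfies $|\mathsf K(w)|=|w|^2$ and $\Delta(f\circ\mathsf K)=4|w|^2(\Delta f)\circ\mathsf K$. Thus $\tilde u(w,\bt)=u(\mathsf K(w),\bt)$ solves
\[
\Delta_w\tilde u=2r\tilde u+2|w|^2(W-\Delta_\bt)\tilde u.
\]
The singularity at $w=0$ is removable by boundedness. An elliptic bootstrap in $w$, applied to all $\p_\bt^\beta\tilde u$ at once, bounds all derivatives of $\tilde u$. The Taylor polynomial of $\tilde u$ of degree $2n+1$ in $w$ is invariant under $w\mapsto e^{i\varphi}w$. Hence it is a polynomial in the products $w_\alpha\overline{w_\beta}$, and so it equals $p_1+|y|p_2$ with $p_1,p_2$ polynomial in $y$. Since $\mathsf K$ has local smooth right inverses homogeneous of degree $1/2$, the derivatives $\p_y^\alpha\p_\bt^\beta$ of the remainder are $O(|y|^{n+1-|\alpha|})$. The remainder is therefore $\SC^n$, and we take $u_2=p_2$.

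Let $P_i$ and $Q_i$ be the Taylor terms of $u_1$ and $u_2$ of degree $i$ in $y$. As $P_i$ and $|y|Q_{i-1}$ have opposite parity, \eqref{eq:van} implies that both vanish for $i<\ell$. This property does not depend on the choice of the coordinates complementary to $y$. The two lowest orders in \eqref{eq:pair} now give
\[
\Delta_y(P_\ell+|y|Q_{\ell-1})=0,\qquad2\Delta_y(P_{\ell+1}+|y|Q_\ell)=r|y|^{-1}(P_\ell+|y|Q_{\ell-1}).
\]
A harmonic function on $\R^3\setminus\{0\}$ which is homogeneous of non-negative degree is a polynomial. Hence $Q_{\ell-1}=0$ and $Y=P_\ell$ is harmonic. Since $\Delta_y(|y|Y)=(2\ell+2)|y|^{-1}Y$, the same fact gives $Q_\ell=rY/(4\ell+4)$.
\end{proof}

In particular, the polynomials $Y_j$ of the Introduction exist and are smooth in $\hx\in\CG$. Next we make \eqref{eq:van} uniform by a standard three-ball argument.

\begin{lem}\label{lem:three}
If \eqref{eq:van} holds, then $\sm(\bx_0,r)\lesssim r^{\ell-1/4}\,\sm(\bx_0,2)$ for $0<r\le2$, uniformly in $\bx_0$.
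\end{lem}

\begin{proof}
Put $\nu=\ell-1/4$ and $\sm(r)=\sm(\bx_0,r)$. We claim that there is $r_0>0$, independent of $\bx_0$ and $\psi$, such that for $r\le r_0$
\begin{equation}\label{eq:three}
\sm(r/2)\ge2^{-\nu}\sm(r)\quad\Longrightarrow\quad\sm(r/4)\ge2^{-\nu}\sm(r/2).
\end{equation}
Otherwise take counterexamples with $r\to0$, rescale them to the unit ball and normalize by $\sm(1/2)=1$. By Hardy's inequality the rescaled potentials tend to zero as maps $\SW^{1,2}\to\SL^2$. So a subsequence converges, weakly in $\SL^2$ and strongly in $\SL^2_{\rm loc}$, to a harmonic function with $\sm(1)\le2^\nu$, $\sm(1/2)=1$, $\sm(1/4)\le2^{-\nu}$. For this function $\sm(r)^2=\sum_{i\ge0}c_ir^{2i}$ with $c_i\ge0$. This gives the contradiction
\[
0\ge4^{-\nu}\sm(1)^2+4^\nu\sm(1/4)^2-2\sm(1/2)^2=\sum_ic_i4^{-i}(2^{i-\nu}-2^{\nu-i})^2>0.
\]
If $\sm(r/2)>2^{-\nu}\sm(r)$ for some $r\le r_0$, then \eqref{eq:three} gives $\sm(2^{-n}r)\ge c\,2^{-n\nu}$ with $c>0$. This is impossible, since $\sm(r)=O(r^\ell)$ by Lemma \ref{lem:pair}. Thus $\sm(r/2)\le2^{-\nu}\sm(r)$ for all $r\le r_0$, and the lemma follows.
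\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}
Assume $\|\psi\|_{\SL^2(B(\bx,3))}=1$. By \eqref{eq:int} with $m=0$, $|\psi|\lesssim1$ on $B(\bx,1)$. If $d_1\ge d_0$, it suffices to use \eqref{eq:int} with $r=d_0$. Otherwise $d_1=|x-x_j|<d_0$ for some $j$, and we put $\bx_0=(\hx,x_j)$ and $\delta=\delta(\hx)$. If $d_1\ge\delta/10$, then \eqref{eq:int} and Lemma \ref{lem:three} give
\[
|\p_x^m\psi(\bx)|\lesssim d_1^{-|m|}\,\sm(\bx_0,2d_1)\lesssim d_1^{\ell-1/4-|m|}\lesssim\delta^{-5/4}d_1^{\ell+1-|m|}.
\]
If $d_1<\delta/10$, then Lemmata \ref{lem:pair} and \ref{lem:three} give
\[
|\p_x^m\psi(\bx)|\lesssim\delta^{\ell-1/4-|m|}\big(1+(d_1/\delta)^{\ell+1-|m|}\big)\lesssim\delta^{-5/4}\big(1+d_1^{\ell+1-|m|}\big).
\]
This completes the proof.\qed

\section{Commutator estimates}\label{sect:comm}

\subsection{Main estimate}
In this section $E$ is fixed and the number of electrons $K\ge0$ varies. Let $h=\CH_K-E$, and let $P$ be the orthogonal projection onto $\ker h$. Unless stated otherwise, $u\in\SW^{2,2}(\R^{3K})$. Put
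\[
R=\langle\bx\rangle,\qquad e(u)=R^{-2}\Big(|u|^2+\sum_j|x_j|^2|\nabla_ju|^2\Big),\qquad\CN[u]=\int e(u)\,d\bx.
\]
We call a bounded smooth function $\chi$ \emph{admissible} if $|\nabla_j\chi|\lesssim|x_j|R^{-2}$ for all $j$ and $|\p^\alpha\chi|\lesssim R^{-|\alpha|}$. Then $e(\chi u)\lesssim e(u)$ and $|[h,\chi]u|^2\lesssim R^{-2}e(u)$. Since $h\ge-\frac12\Delta-C$, for real bounded Lipschitz $b$ we have
\begin{equation}\label{eq:ell}
\|b\nabla u\|\lesssim\|b\,hu\|+\|bu\|+\|u\nabla b\|.
\end{equation}

Let $\bb$ be a real smooth vector field with bounded derivatives, and $D_\bb=2\bb\cdot\nabla+\dv\bb$. Then
\begin{equation}\label{eq:comm}
\re(D_\bb u,hu)=\int\Big(2\re\sum_{\alpha,\beta}\p_\alpha b_\beta\,\p_\beta u\,\overline{\p_\alpha u}-\big(\bb\cdot\nabla V+\tfrac12\Delta\dv\bb\big)|u|^2\Big)d\bx.
\end{equation}
For $u\in\SC_0^\infty$ this is an integration by parts. By Hardy's inequality and approximation it extends to all $u$ when $\bb$ is bounded. For the linearly growing fields used below, the cut-offs $\theta(R/n)$ extend it to all $u$ with $Rhu\in\SL^2$. With $D=D_\bx$ we obtain for such $u$
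\begin{equation}\label{eq:vir}
\re((D-1)u,hu)=\fq[u]:=\|\nabla u\|^2+E\|u\|^2+\sum_j\int V_1(x_j)|u|^2\,d\bx.
\end{equation}
Here $V_1=-V_0-x\cdot\nabla V_0$, so $|V_1|\lesssim\sum_i|x-\sn_i|^{-2}$ and the form $\fq$ is bounded on $\SW^{1,2}$. It is essential that $\fq$ contains no terms of order $|x|^{-1}$.

We need the following form of the Mourre estimate, which holds at all energies, including thresholds; see \cite{FH1} and \cite[Sect.~7.2, 9.4]{ABG}.

\begin{prop}\label{prop:mourre}
For all $\lambda\in\R$ and $\e>0$ there is an open interval $J\ni\lambda$ such that $\fq[u]+(u,hu)\ge-\e\|u\|^2$ for all $u$ in the spectral subspace of $h$ associated with $J$.
\end{prop}

Splitting $u$ by the spectral projection and covering a compact interval by finitely many intervals, we deduce that
\begin{equation}\label{eq:mourre}
\fq[u]+(u,hu)\ge-\e\|u\|^2-C_\e\|(h+\mu)u\|^2\quad\text{for all }\mu\ge0.
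\end{equation}
For large $\mu$ this is trivial, since then $\|u\|_{\SW^{1,2}}\lesssim\|(h+\mu)u\|$.

We call a bounded operator $B$ \emph{quasi-local} if $\|[B,W]\|\lesssim\|\nabla W\|_{\SL^\infty}$ for all bounded Lipschitz $W$. Taking $W=\min\{R,n\}$ one sees that $R^{\pm1}BR^{\mp1}$ are then bounded. The operator $(\,\cdot\,,f)g$ is quasi-local if $Rf,Rg\in\SL^2$.

\begin{thm}\label{thm:pos}
Let $0\le K<Z+1$. Then $P$ has finite rank, and $R^sP:\SL^2\to\SW^{2,2}$ is bounded for all $s$. Moreover, there are a constant $C$ and a skew-adjoint quasi-local operator $B$ such that $R^sBP$ is bounded for all $s$ and
\begin{equation}\label{eq:pos}
\CQ[u]:=\fq[u]+\re(Bu,hu)+C\|hu\|^2\gtrsim\CN[(1-P)u].
\end{equation}
\end{thm}

The proof is an induction on $K$, based on three lemmata.

\subsection{The force on a distant electron}

\begin{lem}\label{lem:force}
Let $K\ge1$. If $K\ne Z+1$, put $\Omega=\R^{3K}$. If $K=Z+1$, fix $\eta>0$ and put $\Omega=\{\bx:\min_j|\hx_j|\ge\eta|\bx|\}$. For every $\e>0$ there is a constant $C$ such that
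\[
\|\1_\Omega u/R\|^2\le\e\CN[u]+C\|hu\|^2+C\|\1_{R\le C}u\|^2.
\]
\end{lem}

\begin{proof}
It suffices to consider the cone $\Omega_j\subset\Omega\setminus\{0\}$ on which $|x_j|=\max_l|x_l|$. For large $|x_j|$ we have $-\nabla_jV=\mathsf F+O(|x_j|^{-3})$, where
\[
\mathsf F(\bx)=-Z\frac{x_j}{|x_j|^3}+\sum_{l\ne j}\frac{x_j-x_l}{|x_j-x_l|^3}.
\]
For $t\ge0$ let $\Sigma_t$ be the set of $\bx\in\Omega_j$ such that $|x_j-x_l|\le t|x_j|$ for some $l\ne j$, or $|x_j|^2|\mathsf F|\le t$. For fixed $\hx_j$ the field $\mathsf F$ is real analytic in $x_j$ away from its poles. It vanishes identically only if $\hx_j=0$ and $K=Z+1$, which is excluded. So the sections of $\Sigma_0$ with fixed $\hx_j$ have measure zero.

The sets $\Sigma_t\cap\{1\le|x_j|\le2\}$ are compact. Hence the measures of their sections are upper semicontinuous in $\hx_j$, and by Dini's theorem they decrease to zero uniformly as $t\downarrow0$. The H\"older and Sobolev inequalities in $x_j$ on dyadic shells now give, for a small fixed $t>0$,
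\[
\|\1_{\Sigma_t\cap\{|x_j|\ge1\}}u/R\|^2\le\e\CN[u].
\]

For $\by$ in the closure of $\Omega_j\setminus\Sigma_t$ with $|y_j|=1$, consider the field $\mathsf F(\by)\prod_l\varphi_l(x_l/|x_j|)$. Here $\varphi_l\ge0$ is smooth, equals $1$ near $y_l$, is constant near $0$, and has small support. Take a finite sum of such fields and multiply it by $1-\theta(|x_j|/R_0)$ with a large $R_0$. We obtain a vector field $\bb$ in the direction of $x_j$ with admissible components and with $|x_j|\asymp R$ on its support. It satisfies $\bb\cdot\mathsf F\ge0$ everywhere, and $\bb\cdot\mathsf F\gtrsim R^{-2}$ on $\Omega'=(\Omega_j\setminus\Sigma_t)\cap\{|x_j|\ge2R_0\}$. By \eqref{eq:comm},
\[
\|\1_{\Omega'}u/R\|^2\lesssim\CN[u]^{1/2}\|hu\|+\int R^{-1}e(u)\,d\bx.
\]
The part of the last integral over large $R$ is a small multiple of $\CN[u]$. The rest is estimated by \eqref{eq:ell}.
\end{proof}

\subsection{Reduction to subsystems}
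For a proper subset $a\subset\{1,\dots,K\}$, possibly empty, put $\bx_a=(x_j)_{j\in a}$ and $\bx^a=(x_j)_{j\notin a}$. Let $\nabla^a$ and $\Delta^a$ act in $\bx^a$. The subscript $a$ on $h,P,B,\fq,\CQ,\CN$ refers to the system with coordinates $\bx_a$. Its forms are applied to functions of $\bx$ by integrating over $\bx^a$.

Let $\mathcal K\subset\R^{3K}$ be a closed cone whose non-zero points have at most $Z$ components $x_j$ equal to zero. \emph{For $K\le Z+1$ we always take $\mathcal K=\R^{3K}$.} There is a partition of unity $\chi_*^2+\sum_a\chi_a^2=1$ with $\chi_*\in\SC_0^\infty$ and admissible $\chi_a\ge0$, such that $\chi_a=0$ on $\mathcal K$ when $|a|>Z$, and
\begin{equation}\label{eq:supp}
|x_j|\ge2|\bx_a|,\quad|x_j|\ge2\max_i|\sn_i|,\quad|x_j|\gtrsim R\qquad\text{for }j\notin a,\ \bx\in\supp\chi_a.
\end{equation}
To construct it, assign to each $\bx\ne0$ the set $a=\{j:x_j=0\}$ and a small conic neighbourhood. Take a subordinate partition by smooth functions of the ratios $|x_j|^2/|\bx|^2$ and cut it off in a large ball. Note that for $|a|=K-1$ we have $\chi_a=1$ at all distant points of a conic neighbourhood of $\{\bx_a=0\}$.

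\begin{lem}\label{lem:geom}
Suppose that Theorem \ref{thm:pos} holds for the subsystems $a$ with $|a|\le Z$. Put
\[
B^0=\sum_{|a|\le Z}\chi_aB_a\chi_a,\qquad\CM[u]=\CN[u]+\sum_{|a|\le Z}\CN_a[(1-P_a)\chi_au].
\]
Then $B^0$ is skew-adjoint and quasi-local, and for $u$ supported in $\mathcal K$,
\begin{equation}\label{eq:geom}
\CM[u]\lesssim\fq[u]+\re(B^0u,hu)+C\|hu\|^2+C\|u/R\|^2.
\end{equation}
\end{lem}

\begin{proof}
The properties of $B^0$ are immediate. Fix $a$ with $|a|\le Z$, put $v=\chi_au$, and write $h=h_a-\Delta^a+U$.

\emph{Step 1: the potential $U$.} We use a Lavine--Morawetz multiplier, cf.\ \cite{La}. Apply \eqref{eq:comm} to $v$ with $\bb=\nabla\Theta$, where $\Theta=\sum(t^2+|x_j-x_l|^2)^{1/2}$. All sums in this step are over the pairs $j<l$ outside $a$. The function $\Theta$ is convex and $\Delta^2\Theta\le0$. As the map $y\mapsto y(t^2+|y|^2)^{-1/2}$ is monotone,
\[
-\nabla\Theta\cdot\nabla\sum|x_j-x_l|^{-1}\ge\sum|x_j-x_l|^{-1}(t^2+|x_j-x_l|^2)^{-1/2}.
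\]
The other terms of $\nabla\Theta\cdot\nabla V$ are $O(R^{-2})$ by \eqref{eq:supp}, and $\|D_\bb v\|\lesssim\|\nabla^av\|$ by Hardy's inequality. On $\supp v$ we have $|U|\lesssim R^{-1}+\sum|x_j-x_l|^{-1}$. Letting $t\to0$ we obtain
\begin{equation}\label{eq:U}
\|Uv\|^2\lesssim\|\nabla^av\|\,\|hv\|+\|v/R\|^2.
\end{equation}

\emph{Step 2: the decoupled operator.} Let $\CQ^\circ_a[w]=\fq_a[w]+\re(B_aw,h_aw)$. We claim that for some $C'$,
\begin{equation}\label{eq:fibre}
\CQ_a^\circ[w]+\tfrac\mu2\|w\|^2+C'\|(h_a+\mu)w\|^2\ge0\quad\text{for all }\mu\ge0.
\end{equation}
By \eqref{eq:pos}, $\CQ_a^\circ[w]\ge-2C\|(h_a+\mu)w\|^2-2C\mu^2\|w\|^2$, which settles the case $\mu\le1/(4C)$. For larger $\mu$ we use \eqref{eq:mourre} and the identity
\[
\CQ_a^\circ[w]=\fq_a[w]+(w,h_aw)+\mu\|w\|^2+\re\big((B_a-1)w,(h_a+\mu)w\big),
\]
which holds because $B_a$ is skew-adjoint. Take the Fourier transform in $\bx^a$, and let $\mu$ be the symbol of $-\Delta^a$. Then \eqref{eq:fibre} gives
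\[
\mathcal F:=\CQ_a^\circ[v]+\|\nabla^av\|^2+(C'+1)\|(h-U)v\|^2\ge\tfrac12\|\nabla^av\|^2+\|(h-U)v\|^2.
\]
For $\mu\ge0$ and $\lambda$ bounded below we have $\lambda^2\lesssim(\lambda+\mu)^2+\mu$. Hence $\|h_av\|^2\lesssim\mathcal F$, and so $\CQ_a[v]\lesssim\mathcal F$. Together with \eqref{eq:pos} and \eqref{eq:U} this gives
\begin{equation}\label{eq:loc}
\|\nabla^av\|^2+\CN_a[(1-P_a)v]\lesssim\CQ_a^\circ[v]+\|\nabla^av\|^2+C\|hv\|^2+C\|v/R\|^2.
\end{equation}
On $\supp v$ we have $\langle\bx_a\rangle\le R\asymp|\bx^a|$, and the operators $|x_j|\nabla_jP_a$, $j\in a$, are bounded. So the left-hand side of \eqref{eq:loc}, increased by $\|v/R\|^2$, controls $\CN[v]$.

\emph{Step 3: summation.} By \eqref{eq:supp}, $\fq_a[v]+\|\nabla^av\|^2=\fq[v]+O(\|v/R\|^2)$. Also $\re(B_av,\Delta^av)=0$. For fixed $\bx^a$, the potential $U$ agrees on $\supp v$ with a bounded function $W$ of $\bx_a$ with Lipschitz constant $O(|\bx^a|^{-2})$. Therefore
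\[
2|\re(B_av,Uv)|=|([W,B_a]v,v)|\lesssim\|v/R\|^2.
\]
Since $B_a$ commutes with $|\bx^a|$, we have $|(B_av,[h,\chi_a]u)|\lesssim\|u/R\|\,\CN[u]^{1/2}$. By \eqref{eq:ell}, $\|hv\|$ and $\|\chi_*u\|_{\SW^{1,2}}$ are $\lesssim\|hu\|+\|u/R\|$. Finally, the IMS formula gives $\fq[u]=\fq[\chi_*u]+\sum_a\fq[\chi_au]+O(\|u/R\|^2)$. Summing \eqref{eq:loc} over $a$ and absorbing the term containing $\CN[u]^{1/2}$, we get \eqref{eq:geom}.
\end{proof}

\subsection{Weights}
A \emph{weight of order $s$} is a smooth function $\om(R)>0$ such that $\phi=R\om'/\om$ satisfies $|\phi|+|R\phi'|\le s$. Constants may depend on $s$, but not otherwise on $\om$. For instance, $e(\om u)\asymp\om^2e(u)$. Put $\CA=D-1+B^0$, so that $\|R^{-1}\CA v\|^2\lesssim\CN[v]$.

\begin{lem}\label{lem:weight}
Let $1\le K\le Z+1$, and suppose that Theorem \ref{thm:pos} holds for fewer than $K$ electrons. There is $\e_0\in(0,1/2]$, independent of $s$, with the following property. If $v=\om u\in\SW^{2,2}$ and $Rhv\in\SL^2$, then
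\begin{align}
\CM[v]&\lesssim|(\CA v,\om hu)|+\int_{\phi<-\e_0}e(v)\,d\bx+\|hv\|^2+\|v/R\|^2,\label{eq:W1}\\
\|hv\|^2&\lesssim\|\om hu\|^2+\int R^{-2}e(v)\,d\bx.\label{eq:W2}
\end{align}
If in addition $K<Z+1$ and $\phi\ge-\e_0$, then
\begin{equation}\label{eq:W3}
\CN[v]\lesssim\|R\om hu\|^2+\|\1_{R\le C}v\|^2.
\end{equation}
\end{lem}

\begin{proof}
We have $hv=\om hu-2\phi R^{-2}\,\bx\cdot\nabla v+O(R^{-2})v$. This gives \eqref{eq:W2}, and also
\[
\re(\CA v,hv)=\re(\CA v,\om hu)-4\int\phi R^{-2}|\bx\cdot\nabla v|^2d\bx+O\big(\|v/R\|\,\CN[v]^{1/2}\big).
\]
Note that $R^{-2}|\bx\cdot\nabla v|^2\le Ke(v)$, and that the constants in \eqref{eq:geom} do not depend on $s$. So \eqref{eq:vir} and \eqref{eq:geom} imply \eqref{eq:W1} for a small $\e_0$. Under the additional assumptions, \eqref{eq:W1}, \eqref{eq:W2} and Lemma \ref{lem:force} give \eqref{eq:W3} with the extra term $\int R^{-2}e(v)\,d\bx$. Its part with large $R$ is absorbed by $\CN[v]$. The rest is estimated by \eqref{eq:ell} applied to $u$.
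\end{proof}

\subsection{Proof of Theorem \ref{thm:pos}}
For $K=0$ we have $h=-E$ and $\fq[u]=E|u|^2$ on $\mathbb C$, and we take $B=0$. Let $1\le K<Z+1$ and assume the theorem for fewer electrons.

Suppose that $u\in\SW^{2,2}_{\rm loc}$, $hu=0$ and $\CN[u]<\infty$. Apply \eqref{eq:W3} to $\theta(R/n)u$ with $\om=R^s(1+\beta R)^{-s}$, $0<\beta\le1$. We have $\|R[h,\theta(R/n)]u\|^2\lesssim\int_{R\ge n}e(u)\,d\bx\to0$. Letting $n\to\infty$ and then $\beta\to0$, we obtain
\begin{equation}\label{eq:rapid}
\|R^{s-1}u\|\lesssim\|\1_{R\le C}u\|\quad\text{for all }s>0.
\end{equation}
Together with elliptic estimates this shows that $R^sP:\SL^2\to\SW^{2,2}$ is bounded. Hence $P$ is compact, and so it has finite rank.

Next, for any $C,\e>0$ there is $C'$ such that
\begin{equation}\label{eq:compact}
\|\1_{R\le C}u\|^2\le\e\CN[u]+C'\|hu\|^2\quad\text{whenever }Pu=0.
\end{equation}
Otherwise there are $u_n\perp\ker h$ with $\|\1_{R\le C}u_n\|=1$, $\CN[u_n]\le1/\e$ and $hu_n\to0$. A subsequence converges weakly in $\SW^{2,2}_{\rm loc}$ to some $u\ne0$ with $hu=0$ and $\CN[u]<\infty$. By \eqref{eq:rapid}, $u\in\ker h$ and $Ru\in\SL^2$. Then $0=(u_n/R,Ru)\to\|u\|^2$, a contradiction.

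Let $\CQ^0[u]=\fq[u]+\re(B^0u,hu)+C\|hu\|^2$. If $C$ is large, then Lemmata \ref{lem:force}, \ref{lem:geom} and \eqref{eq:compact} give $\CQ^0[u]\gtrsim\CN[u]$ for $Pu=0$. By \eqref{eq:vir}, for $f\in\ker h$ we have $\fq[w+f]=\fq[w]+\re(Df,hw)$, first for compactly supported $w$ and then for all $w\in\SW^{2,2}$. Thus
\[
\CQ^0[u]=\CQ^0[(1-P)u]+\re(Gu,hu),\qquad G=(D+B^0)P.
\]
The finite rank operator $G$ is quasi-local, and the range of $G^*$ lies in $\ker h$. With $B=B^0-G+G^*$ we get $\CQ[u]=\CQ^0[(1-P)u]$, which proves \eqref{eq:pos}. Finally, $BP=-DP+G^*P$, so $R^sBP$ is bounded.\qed

\section{Decay of $\psi$}\label{sect:decay}

In this section $K=N$ and $\|\psi\|=1$, so $\|\psi\|_{\SW^{2,2}}\lesssim1$. For $N<Z+1$, Theorem \ref{thm:decay} is part of Theorem \ref{thm:pos}.

\subsection{Proof of Theorem \ref{thm:decay} for $N>Z+1$}
A cluster of more than $Z$ electrons near the nuclei repels the other electrons. We use a vector field which does not move such clusters. Its construction follows G.~M.~Graf \cite{Graf} and D.~Yafaev \cite{Yaf}.

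Let $\mathfrak A$ be the family of proper subsets $a$ with $|a|>Z$. Put $\eta_a=\eta^{N-|a|}$ with a small $\eta>0$. Let $t_a\in[1+\eta_a,1+2\eta_a]$, $a\in\mathfrak A$, be independent random variables with distribution functions $g_a^2$, where $g_a\ge0$ is smooth. Put $t_\emptyset=1$ and
\[
\Phi(\bx)=\frac12\,\mathbb E\max_{a\in\mathfrak A\cup\{\emptyset\}}t_a|\bx^a|^2,\qquad\sigma(\bx)=\prod_{a\in\mathfrak A}g_a\Big(\frac{|\bx|^2}{|\bx^a|^2}\Big).
\]
Both functions are homogeneous and smooth for $\bx\ne0$. For $\Phi$ this follows from
\[
2\Phi=|\bx|^2\Big(2-\int_1^2\prod_{a\in\mathfrak A}g_a^2\big(t|\bx|^2/|\bx^a|^2\big)\,dt\Big).
\]
Let $p_a(\bx)$ be the expectation of $t_a$ times the indicator of the event that the maximum is attained at $a$. Then $p_\emptyset=\sigma^2$ and $\sum_{a\in\mathfrak A}p_a\ge1-\sigma^2$. Moreover, $2\Phi(\by)\ge\sum_ap_a(\bx)|\by^a|^2$, with equality at $\by=\bx$. Hence $\nabla\Phi=\sum_ap_a\bx^a$, and the Hessian of $\Phi$ is at least $\sigma^2I$.

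Suppose that the maximum is attained at $a\in\mathfrak A$. Comparison with $\emptyset$ gives $|\bx_a|^2\le2\eta_a|\bx^a|^2$. For $j\notin a$, comparison with $a\cup\{j\}$ gives $|x_j|^2\ge\frac12\eta^{-1}\eta_a|\bx^a|^2$; for $|a|=N-1$ this is trivial. Thus $|\bx_a|^2\le4\eta|x_j|^2$. Since $|a|>Z$, for small $\eta$ and large $R$ we get $-\bx^a\cdot\nabla^aV\gtrsim R^{-1}$. Therefore, for some $R_0$,
\begin{equation}\label{eq:repel}
-\nabla\Phi\cdot\nabla V\ge-\sigma^2\,\bx\cdot\nabla V+c(1-\sigma^2)R^{-1},\qquad R\ge R_0.
\end{equation}

Let $v=\Phi^{s/2}(1+\beta\Phi)^{-s/2}(1-\theta(R/R_0))\psi$. All bounds below are uniform in $\beta\in(0,1]$. We have
\[
hv=f-2\varphi\,\nabla\Phi\cdot\nabla v+gv.
\]
Here $f$ is supported in $\{R\le2R_0\}$ and $\|f\|\lesssim1$, the functions $\varphi\ge0$ and $g$ are real, and $|\p^\alpha\varphi|+|\p^\alpha g|\lesssim R^{-2-|\alpha|}$. Integrating the lower order terms by parts, we find
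\[
\re(D_{\nabla\Phi}v,hv)=-4\int\varphi|\nabla\Phi\cdot\nabla v|^2d\bx+O(X)\le-c\|Rhv\|^2+CX,
\]
where $X=\|v/R\|^2+1$. On the other hand, \eqref{eq:comm} and \eqref{eq:repel} give
\[
\re(D_{\nabla\Phi}v,hv)\ge\fq[\sigma v]+\re(\sigma^2v,hv)+cI-CX,\qquad I=\int(1-\sigma^2)R^{-1}|v|^2d\bx.
\]
Consequently,
\begin{equation}\label{eq:neg}
\fq[\sigma v]+c\|Rhv\|^2+cI\le CX.
\end{equation}

We apply Lemma \ref{lem:geom} to $\sigma v$ with $\mathcal K=\supp\sigma$. Quasi-locality of the operators $B_a$ gives $\|[B^0,\sigma]v\|\lesssim\|v/R\|$, and \eqref{eq:ell} gives $\|[h,\sigma]v\|\lesssim\|v/R\|+\|hv\|$. As $\sigma$ is admissible away from the origin, $\|R\sigma[h,\sigma]v\|^2\lesssim\CN[\sigma v]+\|v/R\|^2$. Writing $B^0\sigma=\sigma B^0+[B^0,\sigma]$ in the term containing $[h,\sigma]v$, we obtain
\[
|(B^0\sigma v,h\sigma v)|\lesssim\|v/R\|\big(\|Rhv\|+\CN[\sigma v]^{1/2}+\|v/R\|\big).
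\]
Also $\|h\sigma v\|^2\lesssim\|hv\|^2+X$, and $\|hv\|^2\le\e\|Rhv\|^2+C_\e$ for any $\e>0$. So \eqref{eq:geom} and \eqref{eq:neg} give
\[
J:=\CN[\sigma v]+\|Rhv\|^2+I\lesssim X.
\]
Since $1-\sigma\ge0$ is smooth and homogeneous, $|\nabla\sigma|^2\lesssim(1-\sigma^2)R^{-2}$. Use Lemma \ref{lem:force} for $\sigma v$, and \eqref{eq:ell} with the components of $\nabla\sigma$ as $b$. This gives
\[
\|v/R\|^2\le\e J+C_\e\Big(\|hv\|^2+\int(1-\sigma^2)R^{-2}|v|^2d\bx+\|R^{-2}v\|^2\Big).
\]
Note that $\|v/R\|^2\le J$. Compared with $J$, each term in brackets thus carries an extra factor which tends to zero as $R\to\infty$. The contribution of a bounded region is $O(1)$. Hence $X\le2\e J+C'_\e$, and so $X\lesssim1$. Letting $\beta\to0$ we get $\|R^{s-1}\psi\|\lesssim1$.\qed

\subsection{The case $N=Z+1$: removal of the slow electron}
Let $\e_0$ be a number for which Lemma \ref{lem:weight} holds with both $K=N$ and $K=N-1$. For $\xi>0$ and $L\ge1$ put
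\begin{equation}\label{eq:uxi}
S_\xi^{(j)}=\theta\big(\sqrt{-\Delta_{x_j}}/\xi\big),\qquad u_\xi=\psi-\sum_{j=1}^N\theta(|\hx_j|/L)\,S_\xi^{(j)}\psi.
\end{equation}
The terms of this sum are treated alike, so we give the details for $j=N$. We write $S_\xi=S_\xi^{(N)}$, $r=\langle\hx\rangle$, and $\hat\chi=\chi_{\{1,\dots,N-1\}}$. The symbols $\hat h,\hat P,\hat B,\hat e$ refer to the neutral system with coordinates $\hx$. We have $h=\hat h-\Delta_x+U$, where, by neutrality,
\begin{equation}\label{eq:dipole}
|\p_x^mU|\lesssim r|x|^{-2-|m|}\quad\text{for large }|x|\ge2|\hx|.
\end{equation}

\begin{thm}\label{thm:slow}
Let $N=Z+1$ and $0<\kappa\le\e\le\e_0/100$. For every $\mu\ge0$,
\[
\int_{\rho\le R\le2\rho}e(u_\xi)\,d\bx\lesssim\rho^{-\mu}
\]
uniformly in $\rho\ge1$, $\xi\ge\xi_0:=\rho^{10\e-1}$ and $\rho^\kappa\le L\le\rho^\e$.
\end{thm}

\begin{proof}
The case $\mu=0$ follows from $\|u_\xi\|_{\SW^{2,2}}\lesssim1$. We assume the bound for some $\mu$ and all $\kappa$, and prove it for $\mu'=\mu+2\e\e_0$. We may suppose that $\rho$ is large.

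\emph{Step 1: the weight.} Let $s$ be large. Choose a weight $\om$ of order $O(s)$ such that $\phi\ge-\e_0$ for $R\le\rho^{1+\e}$, and
\[
\om\asymp\begin{cases}
\rho^{-\e s},&R\le\rho^{1-\e},\\
(R/\rho)^s,&\rho^{1-\e}\le R\le\rho,\\
(R/\rho)^{-\e_0},&\rho\le R\le\rho^{1+\e},\\
\rho^{-\e\e_0}(R/\rho^{1+\e})^{-s},&R\ge\rho^{1+\e}.
\end{cases}
\]
Call a quantity \emph{negligible} if it is $O(\rho^{C-cs})$, with exponents $C,c>0$ independent of $s$. Write $X\preceq X'$ if $X\lesssim X'$ up to a negligible term. Terms of order $L^{-s}$ are negligible. So are the contributions of the regions $R\le3\rho^{1-\e}$ and $R\ge\rho^{1+2\e}$ to the weighted integrals below.

For $\xi\gtrsim\xi_0$, the operator $S_\xi$ is the convolution with a Schwartz function of width $\xi^{-1}\le\rho^{1-\e}$. Hence, for each $\hx$, it is uniformly bounded in $\SL^2(dx)$ with the weights $\om\,(R+\rho^{1-\e})^n$, $n=0,\pm1$. For the same reason,
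\begin{equation}\label{eq:bern}
\|\om\,\p_x^mS_\xi f\|\lesssim\xi^{|m|}\|\om S_\xi f\|,\qquad\|\om(1-S_\xi)f\|\lesssim\xi^{-1}\|\om\nabla_xf\|.
\end{equation}
Put $\SY(\xi)=\CM[\om u_\xi]$, so that $\SY(\xi)\lesssim1$. We shall prove that for $\xi\asymp\xi_0$,
\begin{equation}\label{eq:rec}
\SY(\xi)\preceq\rho^{-10\e}\,\SY(\xi/8)+\rho^{-\mu'}.
\end{equation}
Write $v=\om u_\xi$, $\SY=\SY(\xi)$ and $\SY'=\SY(\xi/8)$.

Let $\Pi=\{|\hx|\le2\rho^{1/2}\}$. On $\Pi$ we have $\om(R)\asymp\om(\langle x\rangle)$. On the non-negligible part of $\Pi$ we have $\hat\chi=1$ and $R\asymp|x|$, and the terms with $j\ne N$ in \eqref{eq:uxi} vanish. Splitting $\hat\chi v$ by $\hat P$ and using Theorem \ref{thm:pos} for the part $\hat P\hat\chi v$, we get
\begin{equation}\label{eq:a}
\int_\Pi\min\{1,r/L\}^{2s}\,\om^2\,\hat e(u_\xi)\,d\bx\preceq\SY,
\end{equation}
and similarly for $u_{\xi/8}$ and $\SY'$. If $\xi'\ge\xi/4$, then $(1-S_{\xi'})\psi=(1-S_{\xi'})u_{\xi/8}$ on $\Pi$ up to negligible terms. So by \eqref{eq:bern},
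\begin{equation}\label{eq:b}
\|\1_\Pi\,\om(1-S_{\xi'})\psi\|^2\preceq\xi^{-2}\,\SY',\qquad\xi'\ge\xi/4.
\end{equation}
With negligible errors we may replace $U$ on $\Pi$ by $(1-\theta(|x|/\rho^{1-\e}))U$. After this replacement \eqref{eq:dipole} gives
\begin{equation}\label{eq:c}
|\p_x^mU|\lesssim r\rho^{-(1-\e)(2+|m|)}\quad\text{on }\Pi.
\end{equation}

\emph{Step 2: the zone $\Lambda=\{L\le|\hx|\le2L\}$.} We claim that
\begin{equation}\label{eq:zone}
\int_\Lambda\om^2\,\hat e(S_\xi\psi)\,d\bx\preceq\rho^{-\e_0/2}\,\SY'.
\end{equation}
Let $\vartheta=\theta(|\hx|/\rho^{1/2})$ and $w=\vartheta S_\xi\psi$. Then
\[
\hat hw=[\hat h,\vartheta]S_\xi\psi+\Delta_xw-S_\xi U\vartheta\psi.
\]
Take a weight $\hat\om(r)\asymp\min\{(r/L)^s,(r/L)^{-\e_0}\}$ with $r\hat\om'/\hat\om\ge-\e_0$. Apply \eqref{eq:W3} with $K=N-1$ to $w(\,\cdot\,,x)$, multiply by $\om(\langle x\rangle)^2$ and integrate in $x$. The last term of \eqref{eq:W3} is negligible, so
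\[
\mathsf X:=\int\om^2\hat\om^2\,\hat e(w)\,d\bx\preceq\|r\hat\om\om\,\hat hw\|^2.
\]
On the non-negligible part of $\supp\nabla\vartheta$ we have $\psi=u_{\xi/8}$. By \eqref{eq:a}, the commutator term therefore contributes $\preceq(L\rho^{-1/2})^{2\e_0}\SY'\le\rho^{-\e_0/2}\SY'$. On $\Pi$ we have $r^2(\xi^2+|U|)\lesssim\rho^{-1/4}$. So by \eqref{eq:bern} and \eqref{eq:a} the other two terms contribute
\[
\preceq\rho^{-1/2}\big(\mathsf X+\|r^{-1}\hat\om\om\vartheta(1-S_\xi)\psi\|^2\big)\preceq\rho^{-1/2}(\mathsf X+\SY').
\]
Absorbing $\mathsf X$ and noting that $\hat\om\asymp1$ on $\Lambda$, we obtain \eqref{eq:zone}.

\emph{Step 3: the source $hu_\xi$.} The term $j=N$ in \eqref{eq:uxi} contributes $-f_1-f_2$ to $hu_\xi$, where
\[
f_1=[\hat h,\theta(|\hx|/L)]S_\xi\psi,\qquad f_2=\theta(|\hx|/L)[U,S_\xi]\psi.
\]
We have
\[
[U,S_\xi]\psi=[U,S_\xi](1-S_{\xi/4})\psi+(1-S_\xi)US_{\xi/4}\psi.
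\]
Because of the frequency supports, $U$ can be replaced in the last term by the function $(1-S_{\xi/4})U$, which is $O(\rho^{-\infty})$ by \eqref{eq:c}. Hence \eqref{eq:b} and \eqref{eq:c} give
\[
\|R\om f_2\|\preceq\rho^{1+2\e}\cdot L\rho^{2\e-2}\cdot\xi^{-1}\sqrt{\SY'}\lesssim\rho^{-5\e}\sqrt{\SY'}.
\]
Therefore $|(\CA v,\om f_2)|\preceq\rho^{-5\e}\sqrt{\SY\SY'}$.

The function $f_1$ is supported in $\Lambda$. By \eqref{eq:zone} and \eqref{eq:bern},
\[
\|\om f_1\|+\|x\cdot\nabla_x(\om f_1)\|\preceq\rho^{1+2\e}\xi\,L^{-1}\rho^{-\e_0/4}\sqrt{\SY'}\lesssim L^{-1}\rho^{-5\e}\sqrt{\SY'}.
\]
By \eqref{eq:a}, the $\SL^2(\Lambda)$-norms of $v$ and $\hx\cdot\nabla_{\hx}v$ are $\preceq L\sqrt\SY$. The same holds for $\hat B\hat\chi v$, which equals $B^0v$ on the non-negligible part of $\Lambda$. Indeed, $\|\1_\Lambda\hat B\hat P\|=O(L^{-\infty})$ by Theorem \ref{thm:pos}, and $\|r^{-1}\hat B(1-\hat P)\hat\chi v\|^2\lesssim\SY$ by quasi-locality. We move $x\cdot\nabla_x$ from $v$ to $\om f_1$ by parts and get $|(\CA v,\om f_1)|\preceq\rho^{-5\e}\sqrt{\SY\SY'}$. Summing over $j$ and using \eqref{eq:W2}, we arrive at
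\begin{equation}\label{eq:source}
|(\CA v,\om hu_\xi)|\preceq\rho^{-5\e}\sqrt{\SY\SY'},\qquad\|hv\|^2\preceq\rho^{-10\e}\SY'+\rho^{-1}\SY.
\end{equation}

\emph{Step 4: the term $\|v/R\|^2$.} Let $\eta>0$ be small. At distant points of the cone $\{|\hx|<\eta|\bx|\}$ we have $v=\hat\chi v$ and $r\le2\eta R$. So on this cone $(1-\hat P)\hat\chi v$ contributes $\preceq\eta^2\SY$ to $\|v/R\|^2$, where the constant in front of $\eta^2\SY$ does not depend on $\eta$. For the other part we use $\|\hat P\1_{|\hx|\ge L}\|=O(L^{-\infty})$ and \eqref{eq:b}:
\[
\|R^{-1}\hat P\hat\chi v\|^2\preceq\rho^{2\e-2}\|\1_{|\hx|\le L}\,\om(1-S_\xi)\psi\|^2\preceq\rho^{-18\e}\SY'.
\]
Outside the $N$ cones of this type we apply Lemma \ref{lem:force} and \eqref{eq:source}. Thus $\|v/R\|^2$ is bounded by an arbitrarily small multiple of $\SY$ plus a term $\preceq\rho^{-10\e}\SY'$.

\emph{Step 5: conclusion.} The induction hypothesis, with $\kappa/2$ in place of $\kappa$, applies to $u_\xi$ on each dyadic shell between $\rho^{1+\e}$ and $\rho^{1+2\e}$. Hence $\int_{\phi<-\e_0}e(v)\,d\bx\preceq\rho^{-2\e\e_0-\mu}$. Substituting this and the results of Steps 3 and 4 into \eqref{eq:W1}, we obtain \eqref{eq:rec}.

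Iterate \eqref{eq:rec} a fixed large number of times and take $s$ large. This gives $\SY(\xi_0)+\SY(\xi_0/2)\lesssim\rho^{-\mu'}$. Since $\om\asymp1$ for $\rho\le R\le2\rho$, the required bound holds for $\xi=\xi_0$. For $\xi\ge\xi_0$,
\[
u_\xi-u_{\xi_0}=\sum_j\theta(|\hx_j|/L)\big(S^{(j)}_{\xi_0}-S_\xi^{(j)}\big)\psi.
\]
Here $\psi$ can be replaced by $u_{\xi_0/2}$ with a negligible error. By the weighted boundedness of $S_\xi^{(j)}$, the integral of $e(u_\xi-u_{\xi_0})$ over $\{\rho\le R\le2\rho\}$ is $\preceq\SY(\xi_0/2)$. This completes the induction.
\end{proof}

\begin{cor}\label{cor:slow}
Let $N=Z+1$ and $0<\e\le\e_0/100$. For large $\rho$ put $\xi=\rho^{10\e-1}$, $L=\rho^\e$ and $\Omega_\rho=\{\rho\le|x|<2\rho,\ |\hx|\le\rho/2\}$. Then for all $m$ and for $i=0,1$,
\begin{gather}
\big\|\p_x^m\big(\psi-\theta(|\hx|/L)S_\xi\psi\big)\big\|_{\SL^2(\Omega_\rho)}=O(\rho^{-\infty}),\label{eq:cor1}\\
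\|(1-\hat P)\1_{\Omega_\rho}\nabla_x^i\psi\|\lesssim\rho^{-1/2}.\label{eq:cor2}
\end{gather}
\end{cor}

\begin{proof}
For $m=0$, \eqref{eq:cor1} follows from Theorem \ref{thm:slow}. By \eqref{eq:int} the left-hand side is $O(1)$ for every $m$, so interpolation gives the general case. This implies \eqref{eq:cor2} for $i=1$.

For $i=0$ put $w=\theta(|\hx|/2L)\psi$ and restrict all integrals to $\rho\le|x|<2\rho$. Theorem \ref{thm:slow}, \eqref{eq:cor1} and \eqref{eq:dipole} show that
\[
\hat hw=[\hat h,\theta(|\hx|/2L)]\psi+(\Delta_x-U)w
\]
has norm $O(\xi^2)$. By \eqref{eq:pos} and \eqref{eq:vir}, $\|r^{-1}(1-\hat P)w\|^2\lesssim L\xi^2$. On $\{|\hx|\ge4L\}$ the function $(1-\hat P)w=-\hat Pw$ has norm $O(L^{-\infty})$. Hence $\|(1-\hat P)w\|^2\lesssim L^3\xi^2\le\rho^{-1}$. It remains to note that $\|\1_{\Omega_\rho}\psi-w\|=O(\rho^{-\infty})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:decay} for $N=Z+1$}
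It suffices to consider the region where $|x|=\max_j|x_j|$, so that $\min_j|\hx_j|=|\hx|$. We estimate the norm of $\psi$ over its part $\{|\hx|\ge t\}$ for large $t$. Split this part into dyadic shells $\rho\le|x|<2\rho$ with $\rho\gtrsim t$. By Theorem \ref{thm:slow}, the subset $\{|\hx|\ge2\rho^\e\}$ of a shell contributes $O(\rho^{-\infty})$. The rest is empty unless $2\rho^\e\ge t$. By \eqref{eq:cor2} it contributes at most
\[
C\rho^{-1/2}+\|\1_{|\hx|\ge t}\hat P\|\,\|\psi\|_{\SL^2(\Omega_\rho)}.
\]
The sum of the squares of all contributions is $O(t^{-1/\e})$. Since $\e$ is arbitrarily small, the theorem follows.\qed

\section{Singular values of integral operators}\label{sect:int}

\subsection{Compact operators}
For a compact operator $T$ and $p>0$ put
\[
\|T\|_{p,\infty}=\sup_kk^{1/p}s_k(T),\quad\mathsf G_p(T)=\limsup_{k\to\infty}k\,s_k(T)^p,\quad\mathsf g_p(T)=\liminf_{k\to\infty}k\,s_k(T)^p.
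\]
We use the following facts from \cite[Sect.~11.6]{BS}. For norm convergent sums,
\begin{equation}\label{eq:tri}
\Big\|\sum_nT_n\Big\|_{p,\infty}^{\frac p{p+1}}\le\sum_n\|T_n\|_{p,\infty}^{\frac p{p+1}}.
\end{equation}
For $\mathsf f=\mathsf G_p$ and for $\mathsf f=\mathsf g_p$,
\begin{equation}\label{eq:pert}
\big|\mathsf f(T_1)^{\frac1{p+1}}-\mathsf f(T_2)^{\frac1{p+1}}\big|\le\mathsf G_p(T_1-T_2)^{\frac1{p+1}}\le\|T_1-T_2\|_{p,\infty}^{\frac p{p+1}}.
\end{equation}
The next proposition is a special case of \cite[Theorem 4.1]{S4}. It holds for scalar and for vector-valued kernels.

\begin{prop}\label{prop:kernel}
Let $\alpha\ge0$ be an integer. Let $T(t,x)$, $t\in\R^n$, $x\in\R^3$, vanish for $x$ outside a ball of fixed radius and be smooth in $x$ away from points $z_1(t),\dots,z_N(t)$. If
\[
|\p_x^mT(t,x)|\le A(t)\Big(1+\sum_j\min\{1,|x-z_j(t)|\}^{\alpha-|m|}\Big),\qquad|m|\le\alpha+4,
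\]
then $\|\iop(T)\|_{p,\infty}\lesssim\|A\|_{\SL^2}$ with $p=3/(\alpha+3)$.
\end{prop}

We also need the Weyl law of M.~Birman and M.~Solomyak \cite{BS77}; see also \cite[Theorem 6.1]{Ponge}.

\begin{prop}\label{prop:weyl}
Let $\mathcal P\ge0$ be a classical pseudodifferential operator on $\R^3$ of order $-m<0$, with compactly supported kernel and principal symbol $\mathsf p$. Then
\[
\lim_{k\to\infty}k\,\lambda_k(\mathcal P)^{3/m}=\frac1{24\pi^3}\int_{\R^3}\int_{\mathbb S^2}\mathsf p(x,\zeta)^{3/m}\,d\zeta\,dx.
\]
\end{prop}

\subsection{The model operator}
From now on $i\in\{0,1\}$ and
\[
q=\frac3{\ell+4-i}.
\]
Model operators of the following kind were studied in \cite{S1,FSob}. For smooth coefficients the proof is short.

\begin{lem}\label{lem:model}
Let $\tilde Y_j(\hx,y)$, $j\le N-1$, be homogeneous harmonic polynomials of degree $\ell$ in $y$ with coefficients in $\SC_0^\infty(\R^{3N-3})$. Put
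\[
T=\sum_jT_j,\qquad T_j(\hx,x)=\frac{\theta(|x-x_j|)\,|x-x_j|}{4\ell+4}\,\tilde Y_j(\hx,x-x_j).
\]
Then $\mathsf G_q(\iop(\nabla_x^iT))$ and $\mathsf g_q(\iop(\nabla_x^iT))$ both equal the number $A_{8+2\ell-2i}$ defined by \eqref{eq:Hdef} and \eqref{eq:A} with $\tilde Y_j$ in place of $Y_j$.
\end{lem}

\begin{proof}
For $j\ne l$ the kernel of $\iop(T_j)^*\iop(T_l)$ at $(x,x')$ is a $\SC_0^\infty$-function. This is seen by the substitution $x_j=x-y$, $x_l=x'-y'$. Expand $\tilde Y_j=\sum_\nu g_{j\nu}(\hx)H_\nu(y)$ in a basis of harmonic polynomials. Then $(\iop(T_j)f)(\hx)=\sum_\nu g_{j\nu}(\hx)(M_\nu f)(x_j)$, where $M_\nu$ is the Fourier multiplier with the smooth symbol
\[
\frac1{4\ell+4}\int e^{\mathrm iy\cdot\zeta}\,\theta(|y|)\,|y|H_\nu(y)\,dy.
\]
The Fourier transform of $|y|$ is $-8\pi|\zeta|^{-4}$ for $\zeta\ne0$. Since $H_\nu$ is harmonic,
\[
H_\nu(\nabla)|\zeta|^{-4}=(-2)^\ell(\ell+1)!\,H_\nu(\zeta)|\zeta|^{-4-2\ell}.
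\]
So for large $\zeta$ the symbol equals $-\mathrm i^\ell\,2^{\ell+1}\pi\,\ell!\,H_\nu(\zeta)|\zeta|^{-4-2\ell}$, up to a Schwartz function. Therefore $\iop(T)^*\iop(T)$ is a classical pseudodifferential operator with compactly supported kernel and principal symbol $\mathsf H(x,\zeta/|\zeta|)|\zeta|^{-8-2\ell}$. Replacing $T$ by $\nabla_xT$ multiplies this symbol by $|\zeta|^2$. Now apply Proposition \ref{prop:weyl}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:asymp}}\label{sect:proof}

We assume that $\|\psi\|=1$ and that \eqref{eq:van} holds. By \eqref{eq:factor} we have to estimate $\|\Psi_i\|_{q,\infty}$ and to compute $\mathsf G_q(\Psi_i)$ and $\mathsf g_q(\Psi_i)$.

\subsection{The localized operators $\Psi_i$}

\begin{lem}\label{lem:local}
For every bounded function $b(\hx)$ and every $n\in\mathbb Z^3$,
\begin{equation}\label{eq:local}
\|b\,\Psi_i\1_{\CC_n}\|_{q,\infty}^2\lesssim\int_{B(n,5)}\int|\psi(\hat\by,x)|^2\Big(\int_{B(\hat\by,3)}|b|^2\delta^{-5/2}d\hx\Big)d\hat\by\,dx.
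\end{equation}
The inner integral is $\lesssim\|b\|_{\SL^\infty}^2$. Moreover, $\|\Psi_i\1_{d_0\le t}\|_{q,\infty}\lesssim t^{1/2}$ for $t<1$.
\end{lem}

\begin{proof}
The bound for the inner integral holds because $|y|^{-5/2}$ is locally integrable in $\R^3$. For $t=1,\frac12,\frac14,\dots$ cover the set $\CC_n\cap\{t/2<d_0\le t\}$ by a bounded number of balls $B(x_0,t/8)$ centred in it. On each ball make the unitary change of variables $x=x_0+tx'$. It suffices to estimate the operator with kernel
\[
t^{3/2}\,b(\hx)\,\theta(8|x'|)\,(\nabla_x^i\psi)(\hx,x_0+tx').
\]
By Theorem \ref{thm:reg}, this kernel satisfies the conditions of Proposition \ref{prop:kernel} with $\alpha=\ell+1-i$, $z_j=(x_j-x_0)/t$ and
\[
A(\hx)=Ct^{1/2}\,|b(\hx)|\,\delta(\hx)^{-5/4}\,\|\psi\|_{\SL^2(B(\hx,3)\times B(n,5))}.
\]
Both assertions follow by summation over $t$ with the help of \eqref{eq:tri}.
\end{proof}

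If $N=Z+1$, let $\hat P$ be the finite rank projection from Sect.~\ref{sect:decay}. Otherwise put $\hat P=0$.

\begin{lem}\label{lem:far}
For large $\rho$ we have $\|(1-\hat P)\Psi_i\1_{\rho\le|x|<2\rho}\|_{q,\infty}\lesssim\rho^{-1/4}$.
\end{lem}

\begin{proof}
The shell meets $O(\rho^3)$ cubes $\CC_n$. If $N\ne Z+1$, then \eqref{eq:local}, \eqref{eq:tri} and Theorem \ref{thm:decay} give the bound $O(\rho^{-\infty})$. Let $N=Z+1$. The same argument with $b=\1_{|\hx|>\rho/2}$ disposes of the part of the kernel outside $\Omega_\rho$. It remains to consider $T_\rho=(1-\hat P)\iop(\1_{\Omega_\rho}\nabla_x^i\psi)$. For arbitrarily small $p>0$ we have three bounds:
\begin{equation}\label{eq:threeb}
s_k(T_\rho)\lesssim(\rho^6/k)^{1/p},\qquad s_k(T_\rho)\lesssim(\rho^{60\e}/k)^{1/p}+O(\rho^{-\infty}),\qquad s_k(T_\rho)\lesssim\rho^{-1/2}.
\end{equation}

For the first one, note that $d_0=d_1=1$ near $\Omega_\rho$. By \eqref{eq:int}, Proposition \ref{prop:kernel} applies on each of the $O(\rho^3)$ cubes with any $\alpha$ and with $\|A\|\lesssim1$, and we sum using \eqref{eq:tri}. For the second one, \eqref{eq:cor1} shows that up to $O(\rho^{-\infty})$ in norm, $T_\rho$ is the product of a uniformly bounded operator and $S_\xi\1_{\rho\le|x|<2\rho}$. By scaling, the singular values of the latter do not exceed those of $S_1\1_{|x|<2\rho\xi}$. To this operator we apply Proposition \ref{prop:kernel} in the same way, now on $O(\rho^{30\e})$ cubes. The third bound follows from \eqref{eq:cor2}.

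Use the bounds \eqref{eq:threeb} for $k\ge\rho^{12}$, for $\rho^{120\e}\le k<\rho^{12}$, and for $k<\rho^{120\e}$ respectively. If $120\e/q\le1/4$ and $p$ is small enough, then $k^{1/q}s_k(T_\rho)\lesssim\rho^{-1/4}$ in all three ranges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Lemmata \ref{lem:local}, \ref{lem:far} and \eqref{eq:tri} give $\|(1-\hat P)\Psi_i\|_{q,\infty}\lesssim1$. The rank and the norm of $\hat P\Psi_i$ are bounded independently of $\psi$. Hence $\|\Psi_i\|_{q,\infty}\lesssim1$, and the theorem follows from \eqref{eq:factor}.\qed

\subsection{Proof of Theorem \ref{thm:asymp}}
If \eqref{eq:van} held for all $\ell$, then by Lemma \ref{lem:pair} the function $\psi$ would vanish to infinite order at a point. But many-body Schr\"odinger operators with external and pair potentials in $\SL^p_{\rm loc}(\R^3)$, $p>2$, have the strong unique continuation property \cite{Gar}. This would give $\psi=0$. So there is a largest $\ell$. If all $Y_j$ vanished for this $\ell$, Lemma \ref{lem:pair} would give \eqref{eq:van} with $\ell+1$. As the $Y_j$ are continuous, $\mathsf H>0$ on a set of positive measure. Thus both coefficients are strictly positive.

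Let $b\in\SC_0^\infty(\CG)$ and $a\in\SC_0^\infty(\R^3\setminus\{\sn_1,\dots,\sn_M\})$, with $0\le a,b\le1$. Let $T$ be the kernel of Lemma \ref{lem:model} with $\tilde Y_j=b(\hx)a(x_j)Y_j$, and denote the corresponding coefficient by $A(a,b)$. The kernel $b\psi a-T$ has compact support and is smooth away from the sets $\{x=x_j\}$. By Lemma \ref{lem:pair}, near these sets it has the form $u_1+|x-x_j|u_2$, where $u_1,u_2\in\SC^n$ with $n$ as large as we like, and $u_2=O(|x-x_j|^{\ell+1})$. So Proposition \ref{prop:kernel} applies to $\nabla_x^i(b\psi a-T)$ with $\alpha=\ell+2-i$. For $i=1$ it applies to $b\psi\nabla a$ with the same $\alpha$. Therefore $\mathsf G_q(b\Psi_ia-\iop(\nabla_x^iT))=0$. By \eqref{eq:pert} and Lemma \ref{lem:model},
\[
\mathsf G_q(b\Psi_ia)=\mathsf g_q(b\Psi_ia)=A(a,b).
\]

Now let $b$ increase to $1$ on $\CG$. By \eqref{eq:local} and dominated convergence, $\|(1-b)\Psi_ia\|_{q,\infty}\to0$. Then let $a$ increase to $1$, in such a way that eventually $a=1$ on any compact set avoiding the nuclei. By Lemmata \ref{lem:local} and \ref{lem:far},
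\[
\mathsf G_q\big(\Psi_i(1-a)\big)=\mathsf G_q\big((1-\hat P)\Psi_i(1-a)\big)\to0.
\]
By monotone convergence, $A(a,b)$ tends to $A_{8+2\ell-2i}$ in this iterated limit. Hence \eqref{eq:pert} gives
\[
\mathsf G_q(\Psi_i)=\mathsf g_q(\Psi_i)=A_{8+2\ell-2i}.
\]
This number is finite by Theorem \ref{thm:main}. In view of \eqref{eq:factor} the proof is complete.\qed

\end{document}
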